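\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\renewcommand{\qedsymbol}{\textbf{qed}}

\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\Gb}{\overline{\mathcal G}}
\newcommand{\LG}{\mathbf G}
\newcommand{\Hol}{\mathbf H}
\newcommand{\B}{\mathbf B}
\newcommand{\E}{\mathbf E}
\newcommand{\Pf}{\mathcal P}

\begin{document}
\title{Gauge Orbit Types via Constant Gauge Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Fleischhack's theorem on the gauge orbit types of
generalized connections with compact structure group.

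In a suitable gauge, the parallel transports between any two points fill out
exactly the holonomy group. In this gauge the stabilizer is \emph{equal} to the
holonomy centralizer, viewed as a group of constant gauge transforms. The
structure of the stabilizers, the product decomposition of the orbits and the
criteria for conjugacy and homeomorphy are all read off from this equality.
\end{abstract}

\section{Introduction}
The configuration space of a gauge theory is singular because the stabilizer of
a connection varies from orbit to orbit. To describe the singularities one first
needs the orbit types, i.e.\ the conjugacy classes of the stabilizers. For
Sobolev connections these were studied by Kondracki and Rogulski \cite{KR}.
There the stabilizer is isomorphic to the centralizer of the holonomy group, but
its conjugacy class also involves a reduction of the principal bundle; see the
review \cite[Section 2]{RSV}.

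For the generalized connections of Ashtekar, Isham and Lewandowski \cite{AI,AL}
the problem was solved by Fleischhack \cite{F1}, who went on to base a
stratification of the orbit space on the answer \cite{F2}. His result has three
parts. First, the stabilizer of a connection is isomorphic to its holonomy
centralizer $Z$. Second, the gauge orbit is homeomorphic to the product of the
pointed gauge group with $Z\backslash\LG$, where $\LG$ is the structure group.
Third, there is a chain of implications \cite[Theorem 6.11]{F1} which starts with
the equivalence of conjugacy for stabilizers and for holonomy centralizers, and
ends with the homeomorphy of the orbits. In \cite{F1} each part has its own
maps, which are defined point by point and then verified one after another.

In this paper we derive all three parts from a single observation: every gauge
orbit contains a connection whose stabilizer is the group of constant maps with
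values in $Z$. What remains are evident statements about the constants inside a
group of maps.

The tools have a history. Our gauge is a version of the tree gauge of lattice
gauge theory \cite{Creutz}, which is commonly used to reduce the gauge action on
a finite lattice to conjugation \cite[Section 2]{CKRS}. For analytic paths,
Velhinho \cite[Theorem 1]{V} used one path to each point in the same way, and
identified the whole space of generalized connections equivariantly with a
product. This is the closest earlier construction, and Fleischhack's results
could be deduced from it in that case. We need no such global description, only
the short Lemma \ref{lem:gauge} on one connection. Moreover, the components of
our formula \eqref{eq:stab} already appear in \cite{F1}, and the formula
parallels the classical fact that a stabilizing gauge transform is constant on
the holonomy bundle \cite[Section 2.2]{RSV}. Our contribution is to obtain it in
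one step as a conjugation inside the gauge group, and to let it replace the
other constructions.

Section \ref{sec:setting} recalls the setting. Section \ref{sec:main} contains
the entire proof; the three parts are Corollary \ref{cor:iso}, Proposition
\ref{prop:orbit} and Theorem \ref{thm:chain}. No result of the papers just
mentioned is used. Section \ref{sec:disc} compares the argument with the earlier
ones.

\medskip
Throughout, $\LG$ is a compact Lie group with unit $1$, and $M$ is a connected
$C^r$-manifold with base point $m$. Any $r\in\{1,2,\dots,\infty,\omega\}$ is
allowed, and curves may or may not be required to be piecewise immersed.

\section{Paths and Connections}
\label{sec:setting}
An edge is a piecewise $C^r$-curve in $M$, possibly closed, without
self-intersections. On a finite graph, a connection assigns an element of $\LG$
to each edge, and a gauge transform assigns one to each vertex. One passes to a
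coarser or smaller graph by multiplying along edges and by forgetting data. The
projective limits are the space $\Ab$ of \textbf{generalized connections} and
the group $\Gb$ of \textbf{generalized gauge transforms}.

Every single edge or vertex of a graph is itself a smaller graph. So an element
of either limit is determined by its values on single edges or points, and the
limit topology is that of pointwise convergence. Thus $\Gb=\LG^M$ is a compact
group, and $\Ab$ is a Hausdorff space whose elements $A$ are $\LG$-valued
functions $h_A$ on the set of edges.

A \textbf{path} is a finite, possibly empty, chain of consecutive edges and
reversed edges. The set $\Pf_{xy}$ of paths from $x$ to $y$ is never empty: as
$M$ is connected, $x$ and $y$ are joined by finitely many straight segments in
charts. We extend $h_A$ to paths by
\begin{equation}
\label{eq:mult}
h_A(\gamma\delta)=h_A(\gamma)\,h_A(\delta),\qquad
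h_A(\gamma^{-1})=h_A(\gamma)^{-1}.
\end{equation}
The right action of $\Gb$ on $\Ab$ is
\begin{equation}
\label{eq:action}
h_{A\circ g}(\gamma)=g_x^{-1}\,h_A(\gamma)\,g_y
\qquad\text{for }\gamma\in\Pf_{xy}.
\end{equation}
For edges this is the definition, and along a chain the inner factors cancel. By
\eqref{eq:action}, the map $g\mapsto A\circ g$ is continuous.

\begin{remark}
In \cite{F1} paths are taken modulo reparametrizations and retracings, and $h_A$
is evaluated on a class by multiplying along a representative. This does not
change the sets $h_A(\Pf_{xy})$, which are all that we use.
\end{remark}

\section{Determination of the Orbit Types}
\label{sec:main}
From now on we regard $\LG$ as the subgroup of \emph{constant} maps in $\Gb$.
The evaluation $\pi_m:\Gb\to\LG$, $g\mapsto g_m$, is then a continuous
homomorphism that is the identity on $\LG$. Its kernel is the pointed gauge
group $\Gb_0$.

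\begin{definition}
To $A\in\Ab$ we associate
\begin{enumerate}
\item the \textbf{gauge orbit} $\E_A:=A\circ\Gb\subseteq\Ab$,
\item the \textbf{stabilizer} $\B(A):=\{g\in\Gb\mid A\circ g=A\}$,
\item the \textbf{holonomy group} $\Hol_A:=h_A(\Pf_{mm})$ and its centralizer
      $Z(\Hol_A)$ in $\LG$, the \textbf{holonomy centralizer}.
\end{enumerate}
\end{definition}

\subsection{Form of the Stabilizer}
\begin{lemma}
\label{lem:gauge}
Every $A\in\Ab$ can be written as $A=A_0\circ u$ with $u\in\Gb_0$ and
\[
h_{A_0}(\Pf_{xy})=\Hol_A\qquad\text{for all }x,y\in M.
\]
\end{lemma}
\begin{proof}
Choose $u_x\in h_A(\Pf_{mx})$ for each $x$, with $u_m=1$. Concatenation of paths
gives
\[
u_x\,h_A(\Pf_{xy})\,u_y^{-1}\subseteq\Hol_A
\qquad\text{and}\qquad
u_x^{-1}\,\Hol_A\,u_y\subseteq h_A(\Pf_{xy}).
\]
So the first inclusion is an equality. Its left-hand side is $h_{A_0}(\Pf_{xy})$
for $A_0:=A\circ u^{-1}$.
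\end{proof}

\begin{proposition}
\label{prop:stab}
With $A_0$ and $u$ as in the lemma, we have
\begin{equation}
\label{eq:stab}
\boxed{\;\B(A_0)=Z(\Hol_A)\qquad\text{and}\qquad
\B(A)=u^{-1}\,Z(\Hol_A)\,u.\;}
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:action} and the lemma, $g$ fixes $A_0$ iff
\[
g_x\,a=a\,g_y\qquad\text{for all }x,y\in M\text{ and }a\in\Hol_A.
\]
For $a=1$ this says that $g$ is constant. For constant $g$ it says that
$g\in Z(\Hol_A)$.\footnote{The conditions with $x=m$ already give both
conclusions. Hence $\B(A)$ is also the ``base centralizer'' of \cite{F1}, which
is defined using only the paths that start in $m$.}
Finally, $\B(A_0\circ u)=u^{-1}\B(A_0)\,u$, as for any right action.
\end{proof}

\begin{corollary}
\label{cor:iso}
$\pi_m$ restricts to an isomorphism $\B(A)\to Z(\Hol_A)$ of compact Lie groups.
\end{corollary}
\begin{proof}
As $u_m=1$, the continuous homomorphism $z\mapsto u^{-1}zu$ is its inverse. The
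centralizer $Z(\Hol_A)$ is closed in $\LG$, hence a compact Lie group.
\end{proof}

\subsection{Homeomorphism Class of an Orbit}
\begin{proposition}
\label{prop:orbit}
For every $A\in\Ab$ there are homeomorphisms
\[
\B(A)\backslash\Gb\;\cong\;\E_A\;\cong\;
\Gb_0\times\bigl(Z(\Hol_A)\backslash\LG\bigr),
\]
the first being the equivariant map $[g]\mapsto A\circ g$.
\end{proposition}
\begin{proof}
The map $[g]\mapsto A\circ g$ is a continuous bijection from a compact space
onto a Hausdorff space, hence a homeomorphism. Applied to $A_0$, this gives
$\E_A=\E_{A_0}\cong Z\backslash\Gb$ with $Z:=Z(\Hol_A)$.

Now $g\mapsto(g_m^{-1}g,\,g_m)$ is a homeomorphism $\Gb\to\Gb_0\times\LG$ with
inverse $(k,a)\mapsto ak$. In these coordinates, left multiplication by $z\in Z$
reads $(k,a)\mapsto(k,za)$. So we get a continuous bijection
$Z\backslash\Gb\to\Gb_0\times(Z\backslash\LG)$. Again the source is compact and,
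$Z$ being closed, the target is Hausdorff.
\end{proof}

\subsection{Comparison of Two Orbits}
The following notion is taken from \cite{F1}.
\begin{definition}
Two closed subgroups of a topological group $K$ are \textbf{extendibly
isomorphic} in $K$ iff some automorphism of the topological group $K$ maps one
onto the other.\footnote{For a Lie group these are just the Lie group
automorphisms.}
\end{definition}

\begin{theorem}[Fleischhack]
\label{thm:chain}
For $A_1,A_2\in\Ab$ consider the following statements:
\begin{enumerate}
\item[(a)] The stabilizers $\B(A_1)$, $\B(A_2)$ are conjugate in $\Gb$.
\item[(b)] The centralizers $Z(\Hol_{A_1})$, $Z(\Hol_{A_2})$ are conjugate in
           $\LG$.
\item[(c)] The centralizers are extendibly isomorphic in $\LG$.
\item[(d)] The stabilizers are extendibly isomorphic in $\Gb$.
\item[(e)] $\E_{A_1}$ is homeomorphic to $\E_{A_2}$.
\end{enumerate}
Then (a) $\Longleftrightarrow$ (b) $\Longrightarrow$ (c) $\Longrightarrow$ (d)
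$\Longrightarrow$ (e).
\end{theorem}
\begin{proof}
By \eqref{eq:stab}, an inner automorphism of $\Gb$ maps $\B(A_i)$ onto
$Z_i:=Z(\Hol_{A_i})$. So (a) and (d) just say that $Z_1$ and $Z_2$ are conjugate
and extendibly isomorphic, respectively, in $\Gb$.
\begin{itemize}
\item (a) $\Rightarrow$ (b): Apply $\pi_m$ to $Z_2=g^{-1}Z_1\,g$.
\item (b) $\Rightarrow$ (a): $\LG$ is a subgroup of $\Gb$.
\item (b) $\Rightarrow$ (c): Conjugations are automorphisms.
\item (c) $\Rightarrow$ (d): An automorphism $\psi$ of $\LG$ extends to the
      automorphism $(g_x)\mapsto(\psi(g_x))$ of $\Gb$.
\item (d) $\Rightarrow$ (e): An automorphism $\Psi$ of $\Gb$ with
      $\Psi(\B(A_1))=\B(A_2)$ induces a homeomorphism of the coset spaces. By
      Proposition \ref{prop:orbit}, this is a homeomorphism
      $\E_{A_1}\to\E_{A_2}$, namely $A_1\circ g\mapsto A_2\circ\Psi(g)$.
      \qedhere
\end{itemize}
\end{proof}

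By \eqref{eq:action} we have $\Hol_{A\circ g}=g_m^{-1}\Hol_A\,g_m$, so the
conjugacy class of $Z(\Hol_A)$ in $\LG$ depends only on the orbit. The theorem
therefore yields

\begin{corollary}
The type of a gauge orbit may be defined equivalently by the class of $\B(A)$ in
$\Gb$ or by the class of $Z(\Hol_A)$ in $\LG$. It determines the orbit up to
homeomorphism, and it can be read off from the holonomies of the loops at $m$,
given up to a common conjugation.
\end{corollary}

\section{Discussion}
\label{sec:disc}
Let us list what has been saved in comparison with \cite[Section 6]{F1}.
\begin{itemize}
\item There the stabilizer is first identified with the base centralizer, and
      the latter is then mapped bijectively onto the holonomy centralizer (Lemma
      6.1, Propositions 6.2 and 6.5). Here Lemma \ref{lem:gauge} removes the
      paths from the fixed point condition, and setting $a=1$ solves it.
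\item Isomorphic subgroups need not have homeomorphic coset spaces. For this
      reason Proposition 6.6 of \cite{F1} constructs a map twisted by parallel
      transports and checks it in five steps. By \eqref{eq:stab} the two
      subgroups are even conjugate, so the plain splitting
      $\Gb\cong\Gb_0\times\LG$ suffices.
\item The extension lemma (Lemma 6.9), on which the conjugacy criterion
      (Proposition 6.7) is based there, reduces to applying $\psi$ pointwise.
      Its explicit automorphism is recovered by undoing the gauges $u_1,u_2$ of
      $A_1,A_2$: it is $\Psi(g)=u_2^{-1}\,\psi(u_1gu_1^{-1})\,u_2$. Since
      $\pi_m\circ\Psi=\psi\circ\pi_m$, Corollary \ref{cor:iso} shows that its
      restriction to $\B(A_1)$ does not depend on $u_1$ and $u_2$.
\end{itemize}
A proof through the product decomposition of \cite{V} would first have to
establish that decomposition. This means extending every homomorphism on the
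group of loops to a connection, checking equivariance for a twisted action on
the product, and comparing two projective limit topologies. The stabilizers and
orbits would then still have to be computed. None of the preparatory steps
occurs above, because we never leave the given orbit. We do not even need that
every homomorphism from the path groupoid to $\LG$ belongs to $\Ab$.

The proof also shows where the hypotheses enter. Formula \eqref{eq:stab} and the
implications among (a)--(d) hold for every topological group $\LG$. Compactness
serves only to identify the topology of the orbits and to make the stabilizers
compact. The essential feature of the generalized theory is that the elements
$u_x$ may be chosen with no regard to continuity in $x$. Classically, $u$
corresponds to a global section of the holonomy bundle. A continuous one need
not exist, which is why bundle reductions appear in the classification of
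\cite{KR,RSV} and not here.

\end{document}
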